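\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\dhalf}{D_t^{1/2}}
\newcommand{\BMOpar}{\mathrm{BMO}_{\mathrm{par}}}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\Ar}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Nt}{\widetilde N}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\newcommand{\kk}{\mathbf k}
\newcommand{\sd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Loc}{(\mathrm{Loc})}
\newcommand{\ds}{\,\mathrm d\sigma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
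\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[An intrinsic Regularity datum]{An intrinsic Regularity datum and Dirichlet--Regularity duality beyond graph domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dindo\v s proved that, on a $\Lip(1,\frac12)$ graph satisfying the Lewis--Murray condition, the space of data for the parabolic Regularity problem is independent of the graph direction. We define a space of data without coordinates, on any time-symmetric Ahlfors regular boundary. On a graph it agrees with the classical space if and only if the Lewis--Murray condition holds. That condition is already forced by one inclusion between the spaces of two directions, at one exponent.

With this space, the Dirichlet--Regularity dichotomy for bounded measurable coefficients holds in every open set with such a boundary. If the boundary is parabolic uniformly rectifiable and the coefficients satisfy a Carleson condition of any size, we remove the dichotomy: $(R_\LL)_p$ and $(D_{\LL^*})_{p'}$ are equivalent. An example shows that the Carleson condition cannot be dropped.
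\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

Throughout, $n\ge2$. Let $\Sigma\subset\R^n\times\R$ be the graph of a $\Lip(1,\frac12)$ function $\phi$ on $\R^{n-1}\times\R$. A unit vector $\nu\in\R^n$ is \emph{admissible} if its angle with $e_n$ is less than $\arctan(1/\|\nabla_y\phi\|_\infty)$. Then $\Sigma$ is also the graph of a $\Lip(1,\frac12)$ function $\phi_\nu$ over $\nu^\perp\times\R$. The parametrisation $\pi_\nu(y,t)=(y+\phi_\nu(y,t)\nu,t)$ gives a norm for Regularity data,
\[
 \|F\|_{p,\nu}:=\|F\circ\pi_\nu\|_{\dot L^p_{1,1/2}}
 =\|\nabla_y(F\circ\pi_\nu)\|_p+\|\dhalf(F\circ\pi_\nu)\|_p .
\]
Dindo\v s \cite[Theorem 1.6]{D} showed that these norms are equivalent under the Lewis--Murray condition $\dhalf\phi\in\BMOpar$. He gave one graph on which they differ for $p=2$. He also pointed out that a definition free of coordinates would be important for boundaries that are not graphs. We give such a definition and develop the Regularity problem with it.

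Let $\om\subset\R^n\times\R$ be open, let $\Sigma=\pd\om$, and let $\sigma$ be the $(n+1)$-dimensional parabolic Hausdorff measure on $\Sigma$. Write $\Delta(z,r)=\Sigma\cap B(z,r)$ for a parabolic surface ball. We call $\Sigma$ \emph{regular} if, for all $z\in\Sigma$ and $r>0$, the parts of $\Delta(z,r)$ earlier and later than $z$, and $\Delta(z,r)$ itself, have measure comparable to $r^{n+1}$. This is time-symmetric Ahlfors regularity. Every $\Lip(1,\frac12)$ graph is regular.

Let $\Aff$ be the set of functions $a(X,t)=c+\xi\cdot X$ on $\R^n\times\R$. For $f\in L^1_{\rm loc}(\sigma)$ put
\begin{equation}\label{E.def}
\begin{aligned}
 \gamma^\lambda f(z,r)&:=\min_{a\in\Aff,\ |\nabla a|\le\lambda}\ \frac1r\fint_{\Delta(z,r)}|f-a|\ds,\\
 \DD f(z)&:=\inf\Big\{\lambda>0:\ \sum_{k\in\mathbb Z}\gamma^\lambda f(z,2^k)^2\le\lambda^2\Big\}.
\end{aligned}
\end{equation}
Our norm is $\|\DD f\|_{L^p(\sigma)}$. The first theorem compares it with the graph norms and turns the theorem of \cite{D} into a characterisation.

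\begin{theorem}\label{T.main}
Let $\Sigma$ be the graph of a $\Lip(1,\frac12)$ function $\phi$. Then $\|\DD F\|_p\lesssim\|F\|_{p,\nu}$ for all $1<p<\infty$ and all admissible $\nu$, and the following are equivalent.
\begin{enumerate}
\item[(i)] $\dhalf\phi\in\BMOpar$.
\item[(ii)] $\|F\|_{p,\nu}\approx\|\DD F\|_p$ for all $1<p<\infty$ and all admissible $\nu$, with constants independent of $F$.
\item[(iii)] For some $1<p<\infty$ and some admissible $\nu$, $\|\DD F\|_p<\infty$ implies $\|F\|_{p,\nu}<\infty$.
\item[(iv)] For some $1<p<\infty$ and some admissible $\mu\ne\nu$, $\|F\|_{p,\mu}<\infty$ implies $\|F\|_{p,\nu}<\infty$.
\end{enumerate}
\end{theorem}

Now let $\LL=-\pd_t+\divg(A\nabla\cdot)$, where $A$ is real, bounded, measurable, uniformly elliptic and not necessarily symmetric. We pose $(R_\LL)_p$ with the norm $\|\DD f\|_p$; see Definition \ref{D.bvp}.

\begin{theorem}\label{T.dual}
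Let $\om$ have regular boundary and let $1<p<\infty$.
\begin{enumerate}
\item[(a)] $(R_\LL)_p$ implies $(D_{\LL^*})_{p'}$.
\item[(b)] If $(D_{\LL^*})_{p'}$ holds and $(R_\LL)_q$ holds for some $1<q<\infty$, then $(R_\LL)_p$ holds.
\end{enumerate}
\end{theorem}

No rectifiability, corkscrew or connectivity condition is assumed. Part (a) was known on $\Lip(1,\frac12)$ domains \cite{DD}. Part (b) was known on Lipschitz cylinders \cite{DN} and on Lewis--Murray graphs \cite[Theorem 1.9]{D}. The elliptic models are \cite{KP,Sh} and, in rough domains, \cite{MT,GMT}.

The hypothesis $(R_\LL)_q$ can be removed for a large class of coefficients. Let $\delta$ be the parabolic distance to $\Sigma$. We say that $A$ satisfies the \emph{Carleson condition} if
\begin{equation}\label{E.carl}
 \int_{B(z,r)\cap\om}\Big(\inf_{A_0}\fint_{B(Z,\delta(Z)/2)}|A-A_0|^2\Big)\frac{\mathrm dZ}{\delta(Z)}\le Cr^{n+1}
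 \qquad(z\in\Sigma,\ r>0),
\end{equation}
the infimum being over constant matrices. The constant $C$ may be large.

\begin{theorem}\label{T.UR}
Let $\pd\om$ be regular and parabolic uniformly rectifiable, and let $A$ satisfy \eqref{E.carl}. Then, for each $1<p<\infty$,
\[
 (R_\LL)_p\iff(D_{\LL^*})_{p'} .
\]
\end{theorem}

\begin{corollary}\label{C.main}
{\rm(a)} Let $\om$ be a Lewis--Murray graph domain and let
$\sup_{B(Z,\delta(Z)/2)}(\delta|\nabla A|^2+\delta^3|\pd_tA|^2)\,\mathrm dZ$
be a Carleson measure. Then there is $p_0>1$ such that $(R_\LL)_p$ holds for $1<p<p_0$.

{\rm(b)} Let $\om$ have regular boundary and interior corkscrews, and let $\LL$ be the heat operator. Then $(R_\LL)_p$ and $(D_{\LL^*})_{p'}$ are equivalent, and either implies that $\pd\om$ is parabolic uniformly rectifiable.
\end{corollary}

Indeed, the hypothesis of (a) implies \eqref{E.carl}, and under it $(D_{\LL^*})_{p'}$ holds for large $p'$; see \cite{RN,DPP} and the discussion in \cite[\S1]{BFHH}. In the setting of (b), $(D_{\LL^*})_{p'}$ implies parabolic uniform rectifiability \cite{BHMN2}, so Theorems \ref{T.dual}(a) and \ref{T.UR} apply.

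Part (a) was proved on Lipschitz cylinders by Dindo\v s, Li and Pipher \cite{DLP}, and the time-varying case is described in \cite{D} as work in progress. For the heat equation on graphs see \cite{HL,Ny}. Theorem \ref{T.UR} is a parabolic counterpart of theorems of Mourgoglou and Tolsa \cite{MT} and of Mourgoglou, Poggi and Tolsa \cite{MPT}; see also \cite{DHP}.

Without \eqref{E.carl}, the hypothesis $(R_\LL)_q$ in Theorem \ref{T.dual}(b) is needed.

\begin{theorem}\label{T.counter}
On $\{x_n>0\}$ there is a smooth, diagonal, uniformly elliptic $A$, with $A=I$ for $x_n\ge1$ and $|A-I|\lesssim(\log(2/x_n))^{-1/2}$ for $x_n<1$, such that $(D_{\LL^*})_{p'}$ holds for every $1<p<\infty$ and $(R_\LL)_q$ holds for no $1<q<\infty$.
\end{theorem}

The exponent is sharp, since any exponent below $-\frac12$ gives \eqref{E.carl}.

From \cite{MT,MPT} we take the plan of extending the datum to an approximate solution and estimating the error by duality with a Poisson problem. Those papers use a corona decomposition into Lipschitz subdomains and known Regularity results there. We instead glue affine approximations of the datum that have zero conormal derivative, and integrate by parts against a smooth distance. This step is inspired by Feneuil's proof in the elliptic half-space \cite{F} and by the smooth distances of \cite{DEM}. Definition \eqref{E.def} is modelled on Dorronsoro's theorem \cite{Do} and its version on uniformly rectifiable sets \cite{AMV}.

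We require regularity at all scales, so domains with uniformly bounded time slices are not treated. Solvability always means an estimate for continuous data of compact support.

Sections \ref{S.notation} and \ref{S.quoted} contain notation and background. Theorem \ref{T.main} is proved in Section \ref{S.main}. Sections \ref{S.approx} and \ref{S.UR} prove the implication $\Leftarrow$ of Theorem \ref{T.UR}; the other is Theorem \ref{T.dual}(a). Sections \ref{S.loc} and \ref{S.extra} prove Theorem \ref{T.dual}, and Section \ref{S.counter} proves Theorem \ref{T.counter}.

\section{Notation}\label{S.notation}

For $Z=(X,t)$ put $\|Z\|=\max\{|X|,|t|^{1/2}\}$, so that the balls $B(Z,r)$ are cylinders. The operators $\nabla$ and $\divg$ are spatial. The boundary $\Sigma$ is always regular. We write $f_E$ for the mean of $f$ on $E$, and $M$ for the uncentred maximal operator. Constants depend only on $n$, the exponents, the ellipticity and the constants in the hypotheses, and in Section \ref{S.main} on the directions.

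The set $\Sigma$ is \emph{parabolic uniformly rectifiable} if $\beta(z,r)^2\ds(z)\,\mathrm dr/r$ is a Carleson measure on $\Sigma\times(0,\infty)$, where
\[
 \beta(z,r):=\min_{d\in\Aff,\ |\nabla d|=1}\ \frac1r\Big(\fint_{\Delta(z,r)}d^2\ds\Big)^{1/2}.
\]

\subsection{The Dirichlet and the Regularity problem}

For $z\in\Sigma$ let $\Gamma(z)=\{Z\in\om:\|Z-z\|<2\delta(Z)\}$ and
\[
 Nu(z)=\sup_{\Gamma(z)}|u|,\qquad
 \Nt H(z)=\sup_{Z\in\Gamma(z)}\Big(\fint_{B(Z,\delta(Z)/2)}|H|^2\Big)^{1/2},
\]
with $\sup\emptyset=0$. Let $u_f$ be the solution with datum $f$; see \S\ref{ss.pm}.

\begin{definition}\label{D.bvp}
$(D_\LL)_p$ holds if $\|Nu_f\|_p\lesssim\|f\|_p$ for all $f\in C_c(\Sigma)$. $(R_\LL)_p$ holds if $\|\Nt(\nabla u_f)\|_p\lesssim\|\DD f\|_p$ for all $f\in C_c(\Sigma)$.
\end{definition}

The same definitions apply to $\LL^*=\pd_t+\divg(A^{\mathsf T}\nabla\cdot)$. On a Lewis--Murray graph they agree with those of \cite{D}, by Theorem \ref{T.main} and mollification of the datum.

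\subsection{Cubes, boxes and sequences}

Fix dyadic cubes $Q$ on $\Sigma$ \cite{Ch}, with sizes $\ell(Q)\in2^{\mathbb Z}$ and $\Delta(z_Q,c\ell(Q))\subset Q\subset\Delta(z_Q,C\ell(Q))$. Between cubes, $Q\subset R$ means that $Q$ is $R$ or a descendant of $R$.

Decompose $\om$ into parabolic dyadic Whitney boxes $W$, of side $\ell_W$ and centre $Z_W$, with $100\operatorname{diam}W\le\dist(W,\Sigma)\lesssim\ell_W$. Let $W^*$ be the concentric parabolic double of $W$. We call $W,W'$ \emph{neighbours}, $W\sim W'$, if their doubles meet. Let $\varphi_W\in C_c^\infty(W^*)$ be the usual partition of unity. Let $Q_W$ be a cube of size $\ell_W$ containing a point of $\Sigma$ nearest to $W$, and put
\[
 z_W=z_{Q_W},\qquad \Delta_W=\Delta(z_W,K_0\ell_W).
\]
Here $K_0$ is so large that $Q_W\cup W^*\subset B(z_W,K_0\ell_W)$, and $\Delta(z_W,\ell_W)\subset\Delta_{W'}$ when $W'\sim W$.

A \emph{sequence} $c=(c_i)$ is a non-negative family indexed by the cubes or by the boxes. Each index $i$ thus has a cube $Q_i$. Put
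\[
 \NN c=\sup_ic_i\one_{Q_i},\qquad \Ar_sc=\Big(\sum_ic_i^s\one_{Q_i}\Big)^{1/s}\quad(s=1,2).
\]
We call $c$ \emph{Carleson} if $\sum_{Q_i\subset R}c_i^2\sigma(Q_i)\lesssim\sigma(R)$ for all cubes $R$.

Let $1<p<\infty$. By the Fefferman--Stein maximal inequality, the $L^p$ norms of $\NN c$ and $\Ar_sc$ change by bounded factors if the $Q_i$ are replaced by fixed dilates, or $c_W$ by $\max_{W'\sim W}c_{W'}$. Likewise $\|Nu\|_p\approx\|\NN c\|_p$ for $c_W=\sup_W|u|$, and $\|\Nt H\|_p\approx\|\NN c\|_p$ for $c_W=(\fint_W|H|^2)^{1/2}$. Summing over boxes one size at a time gives
\begin{equation}\label{E.cone}
 \int_{B(z,r)\cap\om}|H|\lesssim r\int_{\Delta(z,Cr)}\Nt H\ds .
\end{equation}
We also have
\begin{equation}\label{E.duality}
 \|\NN\tau\|_p\lesssim\sup\Big\{\sum_i\tau_ic_i\sigma(Q_i):\ c\text{ finitely supported},\ \|\Ar_1c\|_{p'}\le1\Big\}.
\end{equation}
To see this, take $\tau$ finitely supported and write $\NN\tau=\sum\tau_i\one_{E_i}$ with disjoint $E_i\subset Q_i$. For $g\ge0$ let $c_i=\sigma(Q_i)^{-1}\int_{E_i}g$. The sum in \eqref{E.duality} is then $\int g\,\NN\tau$, and $\int h\,\Ar_1c\lesssim\int g\,Mh$ for all $h\ge0$.

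\begin{lemma}\label{L.tent}
Let $\Theta\ge0$ on $\Sigma$. Suppose that for all cubes $R$ and all $\lambda>0$,
\[
 \sum\big\{c_i^2\sigma(Q_i):\ Q_i\subset R,\ Q_i\cap\{\Theta\le\lambda\}\ne\emptyset\big\}\lesssim\lambda^2\sigma(R).
\]
Then $\|\Ar_2c\|_p\lesssim\|\Theta\|_p$. In particular, if $\eps$ is Carleson, then
\begin{equation}\label{E.embed}
 \|\Ar_2(\eps m)\|_p\lesssim\|\NN m\|_p\quad\text{for every sequence }m.
\end{equation}
\end{lemma}

\begin{proof}
We may take $c$ finitely supported. The set $\{\Ar_2c>\lambda\}$ is the union of the maximal cubes $R$ with $\sum_{Q_i\supset R}c_i^2>\lambda^2$. On such a cube $(\Ar_2c)^2\le\lambda^2+\sum_{Q_i\subset R}c_i^2\one_{Q_i}$. Chebyshev's inequality gives
$\sigma\{\Ar_2c>2\lambda,\ \Theta\le\eta\lambda\}\lesssim\eta^2\sigma\{\Ar_2c>\lambda\}$.
Integrate this with $\eta$ small. For \eqref{E.embed} take $\Theta=\NN m$.
\end{proof}

\subsection{The boundary space}

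Since $\gamma^{\lambda+\mu}(f+g)\le\gamma^\lambda f+\gamma^\mu g$, the operator $\DD$ is sublinear. Clearly
\[
 f^\sharp(z):=\sup_{r>0}\frac1r\fint_{\Delta(z,r)}|f-f_{\Delta(z,r)}|\ds\lesssim\DD f(z).
\]
If $f$ is supported in $\Delta(z_0,r)$, the choice $a=0$ gives
\begin{equation}\label{E.tail}
 \DD f(z)\lesssim\|f\|_1\|z-z_0\|^{-n-2}\qquad\text{for }\|z-z_0\|\ge2r.
\end{equation}

\begin{lemma}\label{L.discrete}
Let $K\ge1$, $1<p<\infty$ and $\DD f\in L^p$. There are $a_Q\in\Aff$ such that the sequences $\lambda_Q=|\nabla a_Q|$ and $\gamma_Q=\ell(Q)^{-1}\fint_{\Delta(z_Q,K\ell(Q))}|f-a_Q|\ds$ satisfy $\|\NN\lambda\|_p+\|\Ar_2\gamma\|_p\lesssim_K\|\DD f\|_p$.
\end{lemma}

\begin{proof}
We may assume that $f$ is not constant, so that $\Lambda:=2\DD f>0$. The functions $g_k(z)=\gamma^{\Lambda(z)}f(z,2^k)$ satisfy $\sum g_k^2\le\Lambda^2$. Fix $j$ with $2^j\ge K+C$. If $\ell(Q)=2^k$, choose $z\in Q$ with $\Lambda(z)\le3\fint_Q\Lambda$ and $g_{k+j}(z)\le3\fint_Qg_{k+j}$, and let $a_Q$ realise $g_{k+j}(z)$. On $Q$ we have $\lambda_Q\lesssim M\Lambda$ and $\gamma_Q\lesssim Mg_{k+j}$. Now use the Fefferman--Stein inequality.
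\end{proof}

A \emph{bump} for $B(z_0,r)$ is a function $\zeta\in C_c^\infty(B(z_0,r))$ with $0\le\zeta\le1$ and $r|\nabla\zeta|+r^2|\nabla^2\zeta|+r^2|\pd_t\zeta|\lesssim1$.

\begin{lemma}\label{L.cut}
For such a bump, $\Delta=\Delta(z_0,r)$ and $1<q<\infty$,
\[
 \|\DD\zeta\|_q\lesssim r^{-1+(n+1)/q},\qquad
 \|\DD(\zeta(f-f_\Delta))\|_q\lesssim\|\DD f\|_{L^q(2\Delta)}.
\]
\end{lemma}

\begin{proof}
Let $b=\zeta(f-f_\Delta)$. Then $\|b\|_1\lesssim r^{n+2}\inf_{2\Delta}\DD f$, so \eqref{E.tail} handles the complement of $2\Delta$. Let $z\in2\Delta$ and $\lambda=2\DD f(z)$. For dyadic $\rho>r$ we have $\gamma^0b(z,\rho)\lesssim\lambda(r/\rho)^{n+2}$. For dyadic $\rho\le r$ let $a$ realise $\gamma^\lambda f(z,\rho)$. Telescoping averages gives $|a-f_\Delta|\lesssim\lambda r$ on $B(z,\rho)$. The first spatial Taylor polynomial of $\zeta(a-f_\Delta)$ at $z$ then shows that
$\gamma^{C\lambda}b(z,\rho)\lesssim\gamma^\lambda f(z,\rho)+\lambda\rho/r$.
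Hence $\DD b(z)\lesssim\lambda$. The bound for $\zeta$ follows in the same way from its own Taylor polynomial.
\end{proof}

\section{Quoted results and Green potentials}\label{S.quoted}

\subsection{The flat space}

On $\R^{n-1}\times\R$ let $\gamma g(x,r)=\min_a r^{-1}\fint_{B(x,r)}|g-a|$, the minimum being over all affine functions of $y$. The next lemma is the parabolic form of Dorronsoro's theorem \cite{Do}.

\begin{lemma}\label{L.flat}
For $1<p<\infty$,
$\|g\|_{\dot L^p_{1,1/2}}\approx\|g^\sharp\|_p+\|(\sum_k\gamma g(\cdot,2^k)^2)^{1/2}\|_p$.
\end{lemma}

\begin{proof}
The space on the left is the parabolic Triebel--Lizorkin space $\dot F^1_{p,2}$ \cite[\S2.3]{DN}. Let $g_j$ be the Littlewood--Paley piece of $g$ at frequency $2^{-j}$. Take $a=0$ if $j\le k$, and a Taylor polynomial if $j>k$. This gives $\gamma g_j(\cdot,2^k)\lesssim2^{-|j-k|}M(2^{-j}g_j)$, which bounds the square function. Testing $g-a$ against the gradient of a bump shows that a minimiser has $|\nabla a|\lesssim M(\nabla_yg)(x)+\gamma g(x,r)$. This bounds $g^\sharp$.

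Conversely, the $\dot F^1_{p,2}$ norm can be computed with kernels $\psi_k$ that are supported in $B(0,2^k)$ and annihilate affine functions. They satisfy $|\psi_k*g|\lesssim2^k\gamma g(\cdot,2^k)$. This gives the reverse bound modulo a polynomial $P$, and $P^\sharp\in L^p$ forces $P$ to be constant.
\end{proof}

\subsection{Parabolic uniform rectifiability}

\begin{theorem}[\cite{HLN,BHMN1}; see also {\cite[\S2]{BFHH}}]\label{T.LM}
For a $\Lip(1,\frac12)$ function $\phi$, we have $\dhalf\phi\in\BMOpar$ if and only if its graph is parabolic uniformly rectifiable. In that case $\gamma\phi(x,r)^2\,\mathrm dx\,\mathrm dr/r$ is a Carleson measure.
\end{theorem}

Call a cube $Q$ \emph{$(K,\eta)$-flat} if there is $d\in\Aff$ with $|\nabla d|=1$ such that, inside $B(z_Q,K\ell(Q))$, every point of $\Sigma$ is within $\eta\ell(Q)$ of $\{d=0\}$ and every point of $\{d=0\}$ is within $\eta\ell(Q)$ of $\Sigma$.

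\begin{theorem}[bilateral weak geometric lemma, \cite{B1,B2}]\label{T.BWGL}
If $\Sigma$ is parabolic uniformly rectifiable, then for all $K,\eta>0$ the indicator of the family of cubes that are not $(K,\eta)$-flat is a Carleson sequence.
\end{theorem}

\subsection{A real-variable lemma}

We use Shen's extrapolation lemma in the form of \cite[Theorem 3.1 and \S5]{AM}.

\begin{theorem}\label{T.AM}
Let $1<s<s_1<\infty$, $0\le F\in L^1(\sigma)$ and $H\ge0$. Suppose that on every surface ball $\Delta$ we have $F\le F_1+F_2$, where $F_1,F_2\ge0$ depend on $\Delta$ and
\[
 \fint_\Delta F_1\lesssim\inf_\Delta H,\qquad
 \Big(\fint_\Delta F_2^{s_1}\Big)^{1/s_1}\lesssim\inf_\Delta MF+\inf_\Delta H .
\]
Then $\|F\|_s\lesssim\|H\|_s$.
\end{theorem}

\subsection{The parabolic measure}\label{ss.pm}

Everything in the rest of this section holds for $\LL^*$ too, and a star marks the adjoint objects. Extend $A$ by $I$ outside $\om$. We use freely Caccioppoli's inequality and local boundedness of subsolutions in terms of $L^1$ averages. A non-negative subsolution that vanishes continuously on a part of $\Sigma$ is extended by zero there, and remains a subsolution. Tests against functions built from solutions take place on compact subsets of $\om$ and are justified by mollification in time.

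For bounded $h$ of compact support, let $\mathcal Eh$ be its potential for the fundamental solution, so that $-\LL\mathcal Eh=h$. By Aronson's bounds \cite{Ar}, $\mathcal Eh$ is continuous,
\begin{equation}\label{E.aronson}
 \mathcal E\one_{B(Z_0,r)}(Z)\lesssim r^2(1+\|Z-Z_0\|/r)^{-n},
\end{equation}
and the left side is $\gtrsim r^2$ on $B(Z_0,r/2)$.

\begin{theorem}[\cite{HHK}]\label{T.pm}
There are measures $\omega^Z$ on $\Sigma$, of mass at most one, such that for $f\in C_0(\Sigma)$ the function $u_f(Z)=\int f\,\mathrm d\omega^Z$ solves $\LL u=0$ in $\om$ and extends continuously to $\overline\om$ with boundary values $f$.
\end{theorem}

There is also $\alpha>0$ such that a non-negative subsolution $u$ in $B(z,r)\cap\om$, vanishing continuously on $\Delta(z,r)$, satisfies
\begin{equation}\label{E.holder}
 u(Z)\lesssim(\|Z-z\|/r)^\alpha\sup_{B(z,r)}u .
\end{equation}
This is stated in \cite{HHK} for solutions, and the usual argument covers subsolutions. Namely, let $P$ be $\rho^{-1}$ times the potential of $\sigma|_{\Delta(z,\rho)}$. It is continuous, $P\le C$, and $P\le CK^{-n}$ off $B(z,K\rho)$. By regularity a fixed part of $\Delta(z,\rho)$ precedes $z$ by a time $\gtrsim\rho^2$, so $P\ge c$ on $B(z,c\rho)$. For large $K$, comparison in $B(z,K\rho)\cap\om$ gives $\sup_{B(z,c\rho)}u\le(1-c')\sup_{B(z,K\rho)}u$, and we iterate.

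Letting $r\to\infty$ in \eqref{E.holder} gives the maximum principle for bounded subsolutions in open subsets of $\om$. Comparison with \eqref{E.aronson} then shows that
\begin{equation}\label{E.decay}
 |u_f(Z)|\lesssim\|f\|_\infty(1+\|Z-z\|/r)^{-n}\qquad\text{if }\supp f\subset\Delta(z,r).
\end{equation}
In particular $u_f$ tends to zero at infinity for every $f\in C_0(\Sigma)$.

\subsection{Green potentials}

Put $Gh=\mathcal Eh-u_{\mathcal Eh}$ in $\om$ and $Gh=0$ elsewhere. This function is continuous, tends to zero at infinity, solves $-\LL Gh=h$ in $\om$, and is non-negative if $h$ is. For $B=B(z,r)$ with $z\in\Sigma$ put $w_B=r^{-2}G\one_B$. The following are familiar Green function estimates in integrated form. We prove them because our setting is more general than usual.

\begin{lemma}\label{L.green}
\begin{enumerate}
\item[(a)] $\int g\,Gh=\int h\,G^*g$.
\item[(b)] $w_B(Z)\lesssim\omega^Z(\Delta(z,K_1r))$ in $\om$, for a fixed $K_1$.
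\item[(c)] $w_B(Z)\lesssim(1+\|Z-z\|/r)^{-n-\alpha}$.
\item[(d)] Let $Z_0\in\om$ and $B_0=B(Z_0,r)$. If $u$ is a solution in $B_0\cap\om$ that vanishes continuously on $B_0\cap\Sigma$, and $|u|\le1$, then $|u(Z_0)|\lesssim r^{-2}G\one_{B_0}(Z_0)$.
\item[(e)] $\omega^Z(\Delta(z,r))\lesssim w_{3B}(Z)$ for $Z\in\om\setminus2B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g,h\ge0$, $w=Gh$ and $v=G^*g$. Let $\eta$ be smooth and convex, zero near $0$, with $0\le\eta'\le1$. Then $\eta(w)$ has compact support in $\om$. Test the equation of $v$ with $\eta(w)$ and that of $w$ with $v\eta'(w)$. Subtracting,
\[
 \int g\,\eta(w)=\int hv\,\eta'(w)-\int v\,\eta''(w)A\nabla w\cdot\nabla w\le\int hv .
\]
Let $\eta(s)\uparrow s$. The opposite inequality is symmetric.

(b) Apply \eqref{E.holder} to $1-u_\zeta$, where $\zeta$ is a bump for $K_1B$ equal to one on $\frac12K_1B$. For large $K_1$ this gives $u_\zeta\ge\frac12$ on $\overline B\cap\om$. Since $w_B\lesssim1$, the maximum principle in $\om\setminus\overline B$ gives $w_B\lesssim u_\zeta$.

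(c) Let $R=\|Z-z\|\ge10r$ and $B'=B(Z,R/2)$. By local boundedness, (a), and \eqref{E.holder} for $G^*\one_{B'}\lesssim R^2$,
\[
 w_B(Z)\lesssim\fint_{B'}w_B\lesssim R^{-n-2}r^{-2}\int_BG^*\one_{B'}\lesssim(r/R)^{n+\alpha}.
\]

(d) For $\Lambda,\eta>0$ let $y=(u-\Lambda r^{-2}G\one_{B_0}-\eta)_+$, extended by zero to $B_0$. By Kato's inequality, $\LL y\ge\Lambda r^{-2}\one_{\{y>0\}}$ in $B_0$. Put $m(s)=\sup_{B(Z_0,s)}y$ for $s\le r$. Testing with a cutoff and using Caccioppoli's inequality gives
\[
 \Lambda r^{-2}\,|\{y>0\}\cap B(Z_0,3s/4)|\lesssim s^nm(s).
\]
Local boundedness now yields $m(s/2)\le C\Lambda^{-1}(r/s)^2m(s)^2$. Take $\Lambda=4C$. By induction $m(2^{-j}r)\le4^{-j}$, so $y(Z_0)=0$. Let $\eta\to0$, and repeat with $-u$.

(e) Let $0\le f\le1$ be continuous and supported in $\Delta(z,r)$. By (d), $u_f\lesssim w_{3B}$ on $\om\cap\pd(2B)$. The maximum principle extends this to $\om\setminus2B$.
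\end{proof}

The next lemma is a scalar form of the Poisson--Dirichlet estimate of \cite{MPT}.

\begin{lemma}\label{L.PD}
Assume $(D_{\LL^*})_{p'}$. If $c$ is finitely supported and $|g|\le\sum c_W\ell_W^{-2}\one_W$, then $\|N(G^*g)\|_{p'}\lesssim\|\Ar_1c\|_{p'}$.
\end{lemma}

\begin{proof}
By Lemma \ref{L.green}(b), $|G^*g(Z)|\lesssim\sum c_W\,\omega^{*,Z}(K_1\Delta_W)$. Apply $(D_{\LL^*})_{p'}$ to a continuous datum lying between $\sum c_W\one_{K_1\Delta_W}$ and $\sum c_W\one_{2K_1\Delta_W}$.
\end{proof}

\section{Proof of Theorem \ref{T.main}}\label{S.main}

The map $\pi_\nu$ is bi-Lipschitz and carries Lebesgue measure to a measure comparable to $\sigma$. Put $g=F\circ\pi_\nu$. A minimiser for $\gamma g(x,r)$ has gradient $\lesssim g^\sharp(x)$. It extends, constant in the direction $\nu$, to an element of $\Aff$. Hence
\[
 \DD F\circ\pi_\nu\lesssim g^\sharp+\Big(\sum_k\gamma g(\cdot,2^k)^2\Big)^{1/2},
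\]
and Lemma \ref{L.flat} gives $\|\DD F\|_p\lesssim\|F\|_{p,\nu}$. This inequality, used in a second direction, shows (iii)$\Rightarrow$(iv). The implication (ii)$\Rightarrow$(iii) is trivial.\medskip

\noindent\emph{(i) implies (ii).} Parabolic uniform rectifiability is invariant under spatial rotations. So by Theorem \ref{T.LM} the sequence $\eps_Q=\sup_{\pi_\nu x\in Q}\gamma\phi_\nu(x,\ell(Q))$ is Carleson. Take $a_Q$ from Lemma \ref{L.discrete}, with $K$ large. The function $a_Q\circ\pi_\nu$ is an affine function of $y$ plus $(\nabla a_Q\cdot\nu)\phi_\nu$. Therefore
\[
 \gamma g(x,\ell(Q))\lesssim\gamma_Q+\eps_Q\lambda_Q\qquad\text{if }\pi_\nu x\in Q .
\]
Also $g^\sharp\lesssim\DD F\circ\pi_\nu$. Lemma \ref{L.flat} and \eqref{E.embed} give $\|F\|_{p,\nu}\lesssim\|\DD F\|_p$.\medskip

\noindent\emph{(iv) implies (i).} Both spaces are Banach spaces continuously embedded in $L^1_{\rm loc}(\sigma)/\R$. By the closed graph theorem, $\|F\|_{p,\nu}\lesssim\|F\|_{p,\mu}$. As $\mu\ne\pm\nu$, there is $\xi\perp\mu$ with $\xi\cdot\nu=1$.

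Let $B\subset\nu^\perp\times\R$ be a ball of radius $r$, and let $(X_0,t_0)$ be the image of its centre under $\pi_\nu$. Take a bump $\zeta$ on $\mu^\perp\times\R$, for a ball of radius $Cr$, which equals one on $\pi_\mu^{-1}\pi_\nu(4B)$. Put
\[
 F(X,t)=\zeta(\pi_\mu^{-1}(X,t))\ \xi\cdot(X-X_0).
\]
Since $\xi\perp\mu$, the function $F\circ\pi_\mu$ is $\zeta$ times an affine function. By scaling, $\|F\|_{p,\mu}\lesssim r^{(n+1)/p}$, and $F$ has Lipschitz constant $\lesssim1$. Thus $g=F\circ\pi_\nu$ satisfies $\fint_B|\dhalf g|\lesssim1$.

On $4B$ we have $g=\phi_\nu+a$ with $a(y)=\xi\cdot(y-X_0)$. So $\psi=\phi_\nu+a-g$ vanishes on $4B$ and has $\Lip(1,\frac12)$ constant $\lesssim1$. For $(y,t),(y',t')\in B$, the kernel of $\dhalf$ bounds $|\dhalf\psi(y,t)-\dhalf\psi(y',t')|$ by a multiple of
\[
 \int_{|s-t_0|\ge16r^2}\Big|\frac{\psi(y,s)}{|t-s|^{3/2}}-\frac{\psi(y',s)}{|t'-s|^{3/2}}\Big|\,\mathrm ds
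 \lesssim\int_{16r^2}^\infty\Big(\frac r{s^{3/2}}+\frac{r^2}{s^2}\Big)\mathrm ds\lesssim1 .
\]
Hence $\dhalf\phi_\nu$, which is defined modulo constants, has mean oscillation $\lesssim1$ on every ball $B$. Theorem \ref{T.LM}, applied first to $\phi_\nu$ and then to $\phi$, gives (i).\qed

\section{Approximate solutions}\label{S.approx}

In this section and the next, $\Sigma$ is parabolic uniformly rectifiable and $A$ satisfies \eqref{E.carl}.

\subsection{A plane and a matrix for each box}

\begin{lemma}\label{L.affine}
Let $\Delta=\Delta(z,r)$ and $a,d\in\Aff$ with $|\nabla d|=1$. Let $\nabla^\top a$ be the component of $\nabla a$ orthogonal to $\nabla d$. Then
\begin{equation}\label{E.tan}
 r|\nabla^\top a|\lesssim\fint_\Delta|a|\ds+|\nabla a|\fint_\Delta|d|\ds .
\end{equation}
If also $|\nabla a|=1$, then for one choice of sign
\begin{equation}\label{E.two}
 \sup_{B(z,Kr)}|a\pm d|\lesssim_K\fint_\Delta(|a|+|d|)\ds .
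\end{equation}
\end{lemma}

\begin{proof}
Write $a=(\nabla a\cdot\nabla d)d+|\nabla^\top a|\,d'$, where $d'\in\Aff$ has unit gradient orthogonal to $\nabla d$; we may assume $\nabla^\top a\neq0$. The set $B(z,r)\cap\{|d|+|d'|<\eta r\}$ is covered by $C\eta^{-n}$ balls of radius $\eta r$. Its $\sigma$-measure is therefore $\lesssim\eta r^{n+1}$. Taking $\eta$ small gives $r\lesssim\fint_\Delta(|d|+|d'|)\ds$. Multiplying by $|\nabla^\top a|$ proves \eqref{E.tan}. If $|\nabla a|=1$, then $|\nabla a\pm\nabla d|\le2|\nabla^\top a|$ for one sign, and \eqref{E.two} follows.
\end{proof}

Let $d_W$ realise
\[
 b_W:=\min\Big\{\frac1{\ell_W}\fint_{\Delta_W}|d|\ds:\ d\in\Aff,\ |\nabla d|=1,\ d\ge\ell_W\text{ on }W^*\Big\},
\]
and put $\nn_W=\nabla d_W$. Clearly $b_W\lesssim1$, so $d_W\approx\ell_W$ on $W^*$. Let $A_W$ be the mean of $A$ on $B_W=B(Z_W,\delta(Z_W)/4)$, and put
\[
 o_W=\Big(\fint_{B_W}|A-A_W|^2\Big)^{1/2},\qquad \eps_W=\max_{W'\sim W}(b_{W'}+o_{W'}).
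\]

\begin{lemma}\label{L.eps}
The sequence $\eps$ is bounded and Carleson. For $W'\sim W$,
\[
 |A_W-A_{W'}|+|\nn_W-\nn_{W'}|+\ell_W^{-1}\sup_{W^*}|d_W-d_{W'}|\lesssim\eps_W .
\]
\end{lemma}

\begin{proof}
Since $B_W\subset B(Z,\delta(Z)/2)$ for $Z\in W$, the sequence $o$ is Carleson by \eqref{E.carl}. Since $W\subset B_W\cap B_{W'}$, we have $|A_W-A_{W'}|\lesssim\eps_W$.

Suppose that $Q_W$ is $(2K_0,\eta)$-flat, with plane $\{d'=0\}$. The points of this plane in $B(z_W,2K_0\ell_W)$ are close to $\Sigma$, so $|d'|\ge2\ell_W$ on $W^*$. Let $d$ realise $\beta_W=\beta(z_W,K_0\ell_W)\lesssim\eta$. By \eqref{E.two}, $|d\pm d'|\lesssim\eta\ell_W$ on $W^*$. If $\eta$ is fixed small, then $d$ or $-d$ competes for $b_W$, and $b_W\lesssim\beta_W$. The sequence $(\beta_W)$ is Carleson, and Theorem \ref{T.BWGL} handles the other boxes. Hence $b$ and $\eps$ are Carleson.

Finally, \eqref{E.two} on $\Delta(z_W,\ell_W)$ gives $|d_W\pm d_{W'}|\lesssim\eps_W\ell_W$ on $W^*$. If the sign is $+$, evaluation at a point common to the two doubles gives $\eps_W\gtrsim1$, and the bound for the difference is trivial. The bound for the gradients follows.
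\end{proof}

\subsection{Gluing affine functions}

For a smooth function $\Psi$ and a sequence $c$ we write $\Psi=O(\delta^jc)$ if, for all $\theta$ and $i$,
\[
 |\pd_X^\theta\pd_t^i\Psi|\le C_{\theta,i}\,\ell_W^{\,j-|\theta|-2i}c_W\qquad\text{on every box }W.
\]
Such bounds may be multiplied and differentiated.

\begin{proposition}\label{P.glue}
Let $\iota\in\{0,1\}$, and let $m,e$ be sequences with $\eps m\lesssim e\lesssim m$. Suppose that $a_W\in\Aff$ satisfy
\[
 |\nabla a_W|\lesssim m_W,\qquad A_W\nabla a_W\cdot\nn_W=\iota,\qquad
 \sup_{W^*}|a_W-a_{W'}|\lesssim\ell_We_W\quad(W'\sim W).
\]
Put $F=\sum\varphi_Wa_W$. There is $\kappa=O(\delta e)$ such that every $U=F-\kappa+O(\delta\eps e)$ satisfies $U-a_W=O(\delta e)$ on $W$ and $\LL U=\divg\kk+h$, where on each $W$
\begin{equation}\label{E.kh}
 |\kk|\lesssim m_W,\qquad\Big(\fint_W|\kk|^2\Big)^{1/2}\lesssim e_W,\qquad|h|\lesssim\eps_We_W/\ell_W .
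\end{equation}
\end{proposition}

The point is that $h$ is a product of two square-summable quantities.

\begin{proof}
Put $\sd=\sum\varphi_Wd_W$, $\nn=\nabla\sd$, $\vartheta=|\nn|^2-1$ and $V=\sum\varphi_WA_W\nabla a_W$. On $W$ we have $F-a_W=\sum_{W'\sim W}\varphi_{W'}(a_{W'}-a_W)$, and similarly for $\sd$ and $V$. So, on $W$,
\[
 F-a_W=O(\delta e),\qquad\sd-d_W=O(\delta\eps),\qquad V-A_W\nabla a_W=O(e).
\]
It follows that
\[
 \nabla^2F,\ \pd_tF,\ \nabla V=O(e/\delta),\qquad
 \nabla\nn,\ \pd_t\sd=O(\eps/\delta),\qquad\vartheta=O(\eps).
\]
Write $\Psi_1\equiv\Psi_2$ if $\Psi_1-\Psi_2=\divg O(e)+O(\eps e/\delta)$. Repeated indices are summed. Expanding $\divg(\sd^{j+1}\Psi\nn)\equiv0$ gives, for $j=0,1$,
\begin{equation}\label{E.parts}
 (j+1)\,\sd^j\Psi\equiv-\sd^{j+1}\,\nn\cdot\nabla\Psi\qquad\text{if }\Psi=O(\delta^{-1-j}e).
\end{equation}

\noindent\emph{Step 1: the time derivative.} Put $\kappa=\frac12\sd^2\nn_i\nn_l\pd_i\pd_lF=O(\delta e)$. Apply \eqref{E.parts} with $j=0$ and then with $j=1$:
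\[
 \pd_tF\equiv-\sd\,\nn\cdot\nabla\pd_tF
 \equiv\tfrac12\sd^2\,\nn\cdot\nabla(\nn\cdot\nabla\pd_tF)
 \equiv\tfrac12\sd^2\nn_i\nn_l\,\pd_t\pd_i\pd_lF\equiv\pd_t\kappa .
\]
The last two steps use $\nabla\nn=O(\eps/\delta)$ and $\pd_t(\sd^2\nn_i\nn_l)=O(\eps)$. Thus $\pd_tU\equiv0$.\medskip

\noindent\emph{Step 2: the tangential part of the flux.} Note that $\iota\lesssim m_W$, so $\iota\eps\lesssim e$. The field $T=V-\iota\nn$ satisfies $T=O(m)$ and $\nabla T=O(e/\delta)$. The conormal condition gives $T\cdot\nn=O(e)$. Put
\[
 S_i=\pd_l\big(\sd\,(T_i\nn_l-T_l\nn_i)\big)=|\nn|^2T_i-(T\cdot\nn)\nn_i+O(e)=T_i+O(e).
\]
By antisymmetry $\divg S=0$. Hence $\divg T\equiv0$.\medskip

\noindent\emph{Step 3: the normal part of the flux.} Let $\iota=1$, so that $\eps\lesssim e$. Since $\nn$ is a gradient, $\nn\cdot\nabla\divg\nn=\frac12\divg\nabla\vartheta-|\nabla\nn|^2$. By \eqref{E.parts},
\[
 \divg\nn\equiv-\tfrac12\,\sd\,\divg\nabla\vartheta
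 =-\tfrac12\divg(\sd\nabla\vartheta-\vartheta\nn)-\tfrac12\vartheta\divg\nn\equiv0 .
\]

The three steps show that $-\pd_tU+\divg V\equiv0$. What is left of $\LL U$ is $\divg(A\nabla U-V)$. On $W$ we have $|A\nabla U-V|\lesssim|A-A_W|m_W+e_W$, and \eqref{E.kh} follows.
\end{proof}

\begin{corollary}\label{C.Phi}
There is a smooth $\Phi\approx\delta$ on $\om$ with $|\nabla\Phi|\lesssim1$ and $\LL\Phi=\divg\kk+h$, where \eqref{E.kh} holds with $m=1$ and $e=\eps$.
\end{corollary}

\begin{proof}
Take $\iota=1$ and $a_W=d_W/(A_W\nn_W\cdot\nn_W)$. Then $F\approx\delta$ and $\kappa/F=O(\eps)$. So $\Phi=F\exp(-\kappa/F)$ is comparable to $\delta$ and equals $F-\kappa+O(\delta\eps^2)$.
\end{proof}

\begin{corollary}\label{C.ext}
Let $\DD f\in L^p$, $1<p<\infty$, and put
\[
 m_W^0=\frac1{\ell_W}\fint_{\Delta_W}|f-f_{\Delta_W}|\ds,\qquad m_W=\max_{W'\sim W}m^0_{W'} .
\]
There are a sequence $e$ and a smooth $U$ such that $\LL U=\divg\kk+h$ with \eqref{E.kh}, $|U-f_{\Delta_W}|+\ell_W|\nabla U|\lesssim\ell_Wm_W$ on $W$, and
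\begin{equation}\label{E.me}
 \|\NN m\|_p+\|\Ar_2e\|_p\lesssim\|\DD f\|_p .
\end{equation}
\end{corollary}

\begin{proof}
Take $\nabla^\top$ with respect to $d_W$. By ellipticity,
\begin{equation}\label{E.ell}
 |\nabla a|\lesssim|\nabla^\top a|+|A_W\nabla a\cdot\nn_W|\qquad(a\in\Aff).
\end{equation}
On the subspace $\{a\in\Aff:A_W\nabla a\cdot\nn_W=0\}$ consider
\[
 J(a)=\frac1{\ell_W}\fint_{\Delta_W}|f-a|\ds+\eps_W|\nabla a| .
\]
By \eqref{E.ell}, and \eqref{E.tan} for $a-f_{\Delta_W}$, we have $|\nabla a|\lesssim m_W^0+J(a)$ there. So $J$ has a minimiser $a_W$. Its value $e_W^0$ is at most $m^0_W$, because constants compete. Hence $|\nabla a_W|\lesssim m_W^0$, and $|a_W-f_{\Delta_W}|\lesssim\ell_Wm^0_W$ on $W^*$. Put $e_W=\eps_Wm_W+\max_{W'\sim W}e^0_{W'}$.

Let $W'\sim W$ and $a=a_W-a_{W'}$. The mean of $|a|$ on $\Delta(z_W,\ell_W)$ is $\lesssim\ell_We_W$, so \eqref{E.tan} gives $|\nabla^\top a|\lesssim e_W$. Lemma \ref{L.eps} gives $|A_W\nabla a\cdot\nn_W|\lesssim\eps_Wm_W$. By \eqref{E.ell}, $|\nabla a|\lesssim e_W$, and so $|a|\lesssim\ell_We_W$ on $W^*$. Proposition \ref{P.glue} with $\iota=0$ now provides $U=F-\kappa$.

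It remains to prove \eqref{E.me}. We have $\NN m^0\lesssim f^\sharp$. Take $a_Q$ from Lemma \ref{L.discrete} with $K=K_0$, and let $Q=Q_W$. For some $|s|\lesssim\lambda_Q$ the function $a_Q-sd_W$ competes for $J$. So $e^0_W\lesssim\gamma_Q+\eps_W\lambda_Q$, and \eqref{E.embed} finishes the proof.
\end{proof}

\section{From the Dirichlet problem to the Regularity problem}\label{S.UR}

\subsection{The square function}

The following estimate needs no solvability hypothesis. For Carleson measure estimates for caloric functions in this geometry, see \cite{B3}.

\begin{proposition}\label{P.SN}
Let $-\LL^*v=g$ in $\om$, with $|g|\le\sum c_W\ell_W^{-2}\one_W$. Put $s_W=\ell_W(\fint_W|\nabla v|^2)^{1/2}$. Then $\|\Ar_2s\|_q\lesssim\|Nv\|_q+\|\Ar_1c\|_q$ for $1<q<\infty$.
\end{proposition}

\begin{proof}
Put $v_W=\sup_W|v|$ and $\Theta=\sup v_W\one_{K\Delta_W}+\sum c_W\one_{K\Delta_W}$, with $K$ large. It suffices to verify the hypothesis of Lemma \ref{L.tent}.

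Fix $R$, $\lambda$ and $\rho>0$, and let $E=R\cap\{\Theta\le\lambda\}$. Let $\FF$ be the finite family of boxes with $\rho\le\ell_W\le\ell(R)$ and $Q_W\cap E\ne\emptyset$. Let $\psi$ be the sum of the $\varphi_W$ over all neighbours of members of $\FF$, so that $\psi=1$ on these members. Let $\FF^*$ be the family of boxes meeting $\supp\psi$. Each $W\in\FF^*$ has $\rho\lesssim\ell_W\lesssim\ell(R)$ and $\dist(Q_W,E)\lesssim\ell_W$. In particular $v_W\le\lambda$. We claim that
\begin{equation}\label{E.pack}
 \sum_{\FF^*}c_W\sigma(Q_W)\lesssim\lambda\sigma(R),\qquad
 \sum_{\FF^*\setminus\FF}\sigma(Q_W)\lesssim\sigma(R).
\end{equation}

All the cubes involved lie in a fixed dilate of $R$. Given $z\in\Sigma$, pick $z'\in E$ with $\|z-z'\|\le\dist(z,E)+\rho$. If $W\in\FF^*$ and $z\in Q_W$, then $z'\in K\Delta_W$. So $\sum_{\FF^*}c_W\one_{Q_W}(z)\le\Theta(z')\le\lambda$, which gives the first bound. If $W\in\FF^*\setminus\FF$, then $\ell_W\approx\rho$, or $\ell_W\approx\ell(R)$, or $Q_W\cap E=\emptyset$. In the last case $\dist(\cdot,E)\approx\ell_W$ on $\Delta(z_W,c\ell_W/2)$. So in each case these balls have bounded overlap, which gives the second bound.

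Test the equation with $v\Phi\psi^2$, where $\Phi$ is from Corollary \ref{C.Phi}:
\begin{align*}
 \int\Phi\psi^2A\nabla v\cdot\nabla v
 &=\int gv\Phi\psi^2+\tfrac12\langle\LL\Phi,v^2\psi^2\rangle\\
 &\quad+\tfrac12\int v^2\big(A\nabla\Phi\cdot\nabla\psi^2-\Phi\,\pd_t\psi^2\big)
 -\int v\Phi A^{\mathsf T}\nabla v\cdot\nabla\psi^2 .
\end{align*}
Insert $\LL\Phi=\divg\kk+h$ and absorb the terms containing $\nabla v$. Since $|\kk|+\delta|\nabla\psi|\lesssim1$, we get
\[
 \int|\nabla v|^2\psi^2\delta\lesssim\lambda\int|g|\psi^2\delta
 +\lambda^2\int\Big(\frac{|\kk|^2}\delta+|h|\Big)\psi^2
 +\lambda^2\int\big(|\nabla\psi|+\delta|\pd_t\psi|\big).
\]
The middle integral is $\lesssim\sum_{\FF^*}\eps_W^2\sigma(Q_W)\lesssim\sigma(R)$. The other two are bounded by the two sums in \eqref{E.pack}. Hence $\sum_\FF s_W^2\sigma(Q_W)\lesssim\lambda^2\sigma(R)$. Let $\rho\to0$.
\end{proof}

\subsection{Proof that $(D_{\LL^*})_{p'}$ implies $(R_\LL)_p$}

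Let $f\in C_c(\Sigma)$ with $\DD f\in L^p$, and let $u=u_f$. Take $U,\kk,h,m,e$ from Corollary \ref{C.ext}. Then $w=u-U$ solves $-\LL w=\divg\kk+h$. Put $\tau_W=\ell_W^{-1}\fint_W|w|$. By interior estimates,
\[
 \Big(\fint_W|\nabla u|^2\Big)^{1/2}\lesssim\frac1{\ell_W}\fint_{W^*}|u-f_{\Delta_W}|\lesssim\max_{W'\sim W}(\tau_{W'}+m_{W'}).
\]
So it suffices to bound $\|\NN\tau\|_p$. Let $c$ be finitely supported with $\|\Ar_1c\|_{p'}\le1$, and put $g=\operatorname{sgn}(w)\sum c_W\ell_W^{-2}\one_W$. By \eqref{E.duality} we must show that $\int gw\lesssim\|\DD f\|_p$.

Let $v=G^*g$, with $v_W$ and $s_W$ as above. Lemma \ref{L.PD}, Proposition \ref{P.SN} and \eqref{E.embed} show that the sequence $s'_W=s_W+\eps_Wv_W$ has $\|\Ar_2s'\|_{p'}\lesssim1$. By \eqref{E.kh} and \eqref{E.me},
\[
 \int|\kk||\nabla v|+|h||v|\lesssim\sum e_Ws'_W\sigma(Q_W)\le\|\Ar_2e\|_p\|\Ar_2s'\|_{p'}\lesssim\|\DD f\|_p .
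\]
It remains to justify the identity
\begin{equation}\label{E.identity}
 \int gw=\int(hv-\kk\cdot\nabla v).
\end{equation}

Assume $0\in\Sigma$. Let $\psi$ be the sum of the $\varphi_W$ with $\ell_W\ge\rho$ and $\|Z_W\|\le R$, where $\rho$ is small and $R$ is large. Test the equation of $v$ with $w\psi$ and that of $w$ with $v\psi$. This gives
\[
 \int gw=\int(hv-\kk\cdot\nabla v)\psi
 +\int\big(vw\,\pd_t\psi+wA\nabla\psi\cdot\nabla v-v(A\nabla w+\kk)\cdot\nabla\psi\big).
\]
The last integrand lives on boxes with $\ell_W\approx\rho$, and on boxes with $\|Z_W\|\approx R$ and $\rho\lesssim\ell_W\lesssim R$. Their doubles miss $\supp g$. By interior estimates, such a box contributes at most
\[
 C\mu_W\,\ell_W^{-2}\int_{W^*}G^*|g|,\qquad \mu_W:=\sup_{W^*}|u-f_{\Delta_W}|+\ell_Wm_W .
\]
For each fixed size $\ell$, Lemma \ref{L.green}(a),(b) and bounded overlap give
\[
 \sum_{\ell_W=\ell}\ell^{-2}\int_{W^*}G^*|g|\lesssim\int|g(Z)|\sum_{\ell_W=\ell}\omega^Z(K_1\Delta_W)\,\mathrm dZ\lesssim\|g\|_1 .
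\]
By \eqref{E.decay} and the compact support of $f$, we have $\mu_W\le C_fR^{-n}$ when $\|Z_W\|\approx R$. The total error is therefore at most
\[
 C\|g\|_1\Big(\sup_{\ell_W\approx\rho}\mu_W+C_fR^{-n}\log(R/\rho)\Big).
\]
Let $R\to\infty$ and then $\rho\to0$. The supremum tends to zero because $u$ is uniformly continuous on $\overline\om$. This proves \eqref{E.identity}.\qed

\section{The local estimate}\label{S.loc}

From now on $\Sigma$ is only regular, and $A$ is only bounded and elliptic. Let $\mathcal Z(z,r)$ be the set of bounded solutions in $B(z,r)\cap\om$ that vanish continuously on $\Delta(z,r)$. Put
\[
 u_r^*(z)=\sup_{0<s\le r}\ \frac1s\sup_{B(z,s)}|u| .
\]
We say that $\Loc_p$ holds if, for all $z_0\in\Sigma$, $r>0$ and $u\in\mathcal Z(z_0,4r)$,
\begin{equation}\label{E.loc}
 \Big(\fint_{\Delta(z_0,r)}(u_r^*)^p\ds\Big)^{1/p}\lesssim\frac1r\sup_{B(z_0,4r)}|u| .
\end{equation}
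By a covering argument, it is equivalent to require this with any larger constant in place of $4$. The estimate plays the role of \cite[Theorem 1.10]{D}.

\begin{theorem}\label{T.loc}
Let $1<p<\infty$. Then $(R_\LL)_p\Rightarrow\Loc_p\Leftrightarrow(D_{\LL^*})_{p'}$, and $\Loc_p$ implies $\Loc_{\bar p}$ for some $\bar p>p$.
\end{theorem}

This contains Theorem \ref{T.dual}(a). We need two preliminary facts. First, let $B=B(z,r)$, $E\subset B$ and $w=r^{-2}G\one_E$. If $\Loc_s$ holds, then Lemma \ref{L.green}(c) and a covering give, for $R\ge20r$,
\begin{equation}\label{E.annulus}
 \Big(R^{-n-1}\int_{\Delta(z,2R)\setminus\Delta(z,R)}(w^*_{R/10})^s\ds\Big)^{1/s}\lesssim\frac1R\Big(\frac rR\Big)^{n+\alpha}.
\end{equation}
Second, we have a boundary Poincar\'e inequality.

\begin{lemma}\label{L.poincare}
If $u\in\mathcal Z(z,8r)$, then $r^{-1}\sup_{B(z,r)}|u|\lesssim\fint_{\Delta(z,Cr)}\Nt(\nabla u\,\one_{B(z,8r)})\ds$.
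\end{lemma}

\begin{proof}
Let $I=r^{-n-1}\int_{B(z,8r)\cap\om}|\nabla u|$ and $\rho_j=2^{-j}r$. Let $S_j$ be the supremum of $|u(Z)|$ over the $Z\in\om$ with $\delta(Z)\le2\rho_j$ and $\|Z-z\|\le7r-6\rho_j$. We claim that
\[
 S_j\le2^{-n-2}S_{j+1}+C2^{j(n+1)}I .
\]
Take such a $Z$, and a nearest point $\hat Z\in\Sigma$. On $B(\hat Z,\rho_j)$ we have $|u|\le S_{j+1}$. By \eqref{E.holder}, $|u|\le2^{-n-2}S_{j+1}$ on $B(\hat Z,\theta\rho_j)$ for a fixed $\theta>0$. This suffices if $\delta(Z)<\theta\rho_j$.

Otherwise the cylinder $B'=B(Z,\delta(Z))\subset\om$ has radius comparable to $\rho_j$, and a fixed fraction of it lies in $B(\hat Z,\theta\rho_j)$. The Poincar\'e inequality for solutions on a cylinder and local boundedness give
\[
 |u(Z)-u_{B'}|\lesssim\fint_{B'}|u-u_{B'}|\lesssim\rho_j\fint_{B'}|\nabla u|\lesssim2^{j(n+1)}I .
\]
Averaging over that fraction of $B'$ proves the claim. As the $S_j$ are bounded, iteration gives $S_0\lesssim I$. Now use \eqref{E.cone}.
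\end{proof}

\begin{proof}[Proof of Theorem \ref{T.loc}]
\emph{Step 1: self-improvement.} Let $r=1$, $u\in\mathcal Z(z_0,4)$, $|u|\le1$ and $H=1+u_1^*$. Let $z\in\Delta(z_0,2)$, $s\le\frac1{10}$ and $y,y'\in\Delta(z,s)$. Inclusions of balls give
\[
 H(y)\le u_s^*(y)+CH(y'),\qquad s^{-1}\sup_{B(z,4s)}|u|\le5H(y').
\]
So $\Loc_p$ implies $(\fint_{\Delta(z,s)}H^p)^{1/p}\lesssim\fint_{\Delta(z,s)}H$, and for $s=\frac1{10}$ the left side is $\lesssim1$. The local Gehring lemma on doubling spaces \cite[Chapter 3]{BB} gives $\Loc_{\bar p}$.\medskip

\noindent\emph{Step 2: $(R_\LL)_p$ implies $\Loc_p$.} Let $\zeta$ be a bump for $B(z_0,20r)$ equal to one on $B(z_0,10r)$, and let $u_0=1-u_\zeta\ge0$. By \eqref{E.decay}, $u_0\ge\frac12$ off $B(z_0,Kr)$ for a fixed $K$. If $u\in\mathcal Z(z_0,2Kr)$ and $|u|\le1$, the maximum principle gives $|u|\le2u_0$ in $B(z_0,Kr)\cap\om$. By Lemma \ref{L.poincare}, $u_r^*\lesssim M\Nt(\nabla u_\zeta)$ on $\Delta(z_0,r)$. Now apply $(R_\LL)_p$ and Lemma \ref{L.cut}.\medskip

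\noindent\emph{Step 3: $(D_{\LL^*})_{p'}$ implies $\Loc_p$.} Let $B=B(z_0,r)$, $u\in\mathcal Z(z_0,4r)$ and $|u|\le1$. By Lemma \ref{L.green}(d), $|u|\lesssim w_{4B}$ on $3B$. Put $\tau_W=\ell_W^{-1}\fint_Ww_{4B}$. For $z\in\Delta(z_0,r)$ and $s\le r$, local boundedness and summation over boxes give
\[
 \sup_{B(z,s)}|u|\lesssim\fint_{B(z,2s)}w_{4B}\lesssim s\,M(\NN\tau)(z).
\]
Let $c$ be as in \eqref{E.duality} and $g=\sum c_W\ell_W^{-2}\one_W$. By Lemma \ref{L.green}(a), \eqref{E.cone} and Lemma \ref{L.PD},
\[
 \sum\tau_Wc_W\sigma(Q_W)\approx\int g\,w_{4B}\approx r^{-2}\int_{4B}G^*g\lesssim r^{-1+(n+1)/p}.
\]
This bounds $\|\NN\tau\|_p$ and proves \eqref{E.loc}.\medskip

\noindent\emph{Step 4: $\Loc_p$ implies $(D_{\LL^*})_{p'}$.} Let $v$ be the adjoint solution with datum $0\le f\in C_c(\Sigma)$. Let $Z\in\Gamma(z)$, $r=3\delta(Z)$, $E=B(Z,\delta(Z)/2)\subset B(z,r)$ and $w=r^{-2}G\one_E$. Then
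\[
 v(Z)\lesssim\fint_Ev=\int f\,\mathrm d\mu,\qquad\mu:=\fint_E\omega^{*,Y}\,\mathrm dY .
\]
For $y\in\Sigma$ and $s\le r/100$, Lemma \ref{L.green}(e),(a) give
\[
 \mu(\Delta(y,s))\lesssim s^{-2}\fint_EG^*\one_{B(y,3s)}\approx r^{-n}s^{-2}\int_{B(y,3s)}w\lesssim s^{n+1}r^{-n}w^*_{r/30}(y).
\]
By Step 1, $w^*_{r/30}\in L^{\bar p}_{\rm loc}$. So $\mu$ has a density $k\lesssim r^{-n}w^*_{r/30}$. Its $L^{\bar p}$ average on $\Delta(z,20r)$ is $\lesssim r^{-n-1}$. On the annulus of radius $R\ge20r$, \eqref{E.annulus} gives the bound $R^{-n-1}(r/R)^\alpha$. H\"older's inequality and summation over annuli yield $Nv\lesssim M(f^{\bar p'})^{1/\bar p'}$. Since $\bar p'<p'$, we are done.
\end{proof}

\section{Sobolev extrapolation}\label{S.extra}

We prove Theorem \ref{T.dual}(b). As in \cite{Sh,DN,D}, the cases $q<p$ and $q>p$ are treated separately. Put $Tf=\Nt(\nabla u_f)$, assume $(R_\LL)_q$, and let $0\ne f\in C_c(\Sigma)$ with $\DD f\in L^p$. By \eqref{E.tail}, $\DD f\in L^s$ for $1\le s\le p$.

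\subsection{The case $q<p$}

By Theorem \ref{T.loc}, $\Loc_{\bar p}$ holds for some $\bar p>p$. Fix $\Delta=\Delta(z_0,r)$. Let $\zeta$ be a bump for $B(z_0,64r)$ equal to one on $B(z_0,32r)$. Put
\[
 b=\zeta(f-f_{64\Delta}),\qquad u=u_f-f_{64\Delta}-u_b,\qquad T'=\Nt(\nabla u),\qquad H=M((\DD f)^q).
\]
Then $u\in\mathcal Z(z_0,32r)$ and $|Tf-T'|\le Tb$. By $(R_\LL)_q$ and Lemma \ref{L.cut}, $\|Tb\|_q^q\lesssim\sigma(\Delta)\inf_\Delta H$.

Let $y\in\Delta$ and $Z\in\Gamma(y)$, and consider the $L^2$ average of $\nabla u$ on $B(Z,\delta(Z)/2)$. If $\delta(Z)\le r/3$, it is $\lesssim u_r^*(y)$ by Caccioppoli's inequality. Otherwise it is at most the infimum of $T'$ on $\Delta(\hat Z,\delta(Z))\subset\Delta(z_0,7\delta(Z))$, where $\hat Z$ is a nearest boundary point. So $\Loc_{\bar p}$ and Lemma \ref{L.poincare} give
\[
 \Big(\fint_\Delta(T')^{\bar p}\Big)^{1/\bar p}\lesssim\sup_{s\ge r}\fint_{\Delta(z_0,s)}T'
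 \lesssim\Big(\inf_\Delta M((Tf)^q)+\inf_\Delta H\Big)^{1/q}.
\]
Apply Theorem \ref{T.AM} to $F=(Tf)^q\in L^1$, with $s=p/q$ and $s_1=\bar p/q$. This gives $\|Tf\|_p\lesssim\|\DD f\|_p$.

\subsection{The case $q>p$}

We use a Calder\'on--Zygmund decomposition by Lipschitz truncation. The sets $O_j=\{M\DD f>2^j\}$ are open and bounded. Fix $j$. Take a Whitney cover of $O_j$ by balls $\Delta_i=\Delta(z_i,r_i)$ of bounded overlap, with $r_i=\frac1{10}\dist(z_i,\Sigma\setminus O_j)$. Take bumps $\zeta_i$ for $B(z_i,r_i)$ with $\sum\zeta_i=1$ on $O_j$. Put
\[
 g_j=f-\sum_i\zeta_i(f-f_{\Delta_i}),\qquad f_j=g_{j+1}-g_j .
\]
Off $O_j$ we have $f^\sharp\lesssim M\DD f\le2^j$. Hence $\fint_{\Delta_i}|f-f_{\Delta_i}|\lesssim2^jr_i$, and Whitney's argument shows that $g_j$ is $C2^j$-Lipschitz. Since $f_j=0$ off $O_j$,
\begin{equation}\label{E.fj}
 |f_j|\lesssim2^j\sum_ir_i\one_{\Delta_i}.
\end{equation}
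As $j\to\infty$ the radii tend to zero, so $g_j\to f$ uniformly. As $j\to-\infty$ the radii of the balls meeting $\supp f$ tend to infinity, so $g_j\to0$ uniformly. Thus $Tf\le\sum_jTf_j$.\medskip

\noindent\emph{The $L^q$ bound.} Let $\mathcal M_j(z)=\sum_i(1+\|z-z_i\|/r_i)^{-n-2}$. Then $\mathcal M_j\gtrsim1$ on $O_j$, and $\|\mathcal M_j\|_q^q\lesssim\sigma(O_j)$ by the Fefferman--Stein inequality. Let $d=\dist(z,\Sigma\setminus O_j)$. If $\rho>d/2$ and $\Delta_i$ meets $\Delta(z,\rho)$, then $r_i+\|z-z_i\|\lesssim\rho$. Summing over dyadic $\rho>d/2$, we obtain
\begin{equation}\label{E.marc}
 \sum_{\rho>d/2}\big(\gamma^0(f-g_j)(z,\rho)+\gamma^0f_j(z,\rho)\big)\lesssim2^j\mathcal M_j(z).
\end{equation}
In particular $\DD f_j\lesssim2^j\mathcal M_j$ off $O_j$.

For almost every $z$ there is $z'$ with $\|z-z'\|\le2d$ and $\DD f(z')\le2^j$. For $\rho>d/2$ we have $\Delta(z,\rho)\subset\Delta(z',8\rho)$, so
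\[
 \gamma^{C2^j}g_j(z,\rho)\lesssim\gamma^{2^{j+1}}f(z',8\rho)+\gamma^0(f-g_j)(z,\rho).
\]
For $\rho\le d/2$, Taylor's formula for $\sum\zeta_if_{\Delta_i}$ gives $\gamma^{C2^j}g_j(z,\rho)\lesssim2^j\rho/d$. With \eqref{E.marc} this shows $\DD g_j\lesssim2^j(1+\mathcal M_j)$. So $\DD f_j\lesssim2^j(\mathcal M_j+\mathcal M_{j+1})$ on $O_j$ as well, and $(R_\LL)_q$ gives
\begin{equation}\label{E.Lq}
 \|Tf_j\|_q\lesssim2^j\sigma(O_j)^{1/q}.
\end{equation}

\noindent\emph{The $L^1$ bound.} We claim that
\begin{equation}\label{E.L1}
 \|Tf_j\|_1\lesssim2^j\sigma(O_j).
\end{equation}
On $O^*=\bigcup100\Delta_i$ this follows from \eqref{E.Lq} and H\"older's inequality. Let $y\notin O^*$, and let $\Gamma'(y)=\{Z\in\om:\|Z-y\|<12\delta(Z)\}$. Every $Z\in\Gamma'(y)$ has $\|Z-z_i\|\ge\|y-z_i\|/13$. Put $w_i=w_{B(z_i,3r_i)}$. Caccioppoli's inequality, \eqref{E.fj} and Lemma \ref{L.green}(e) give
\[
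 Tf_j(y)\lesssim2^j\sum_ir_i\sup_{\Gamma'(y)}w_i/\delta .
\]
If $R\le\|y-z_i\|<2R$, Lemma \ref{L.green}(c) bounds the supremum by a multiple of $(w_i)^*_{R/10}(y)+R^{-1}(r_i/R)^{n+\alpha}$. Since $\Loc_q$ holds by Theorem \ref{T.loc}, \eqref{E.annulus} shows that its integral over this annulus is $\lesssim r_i^n(r_i/R)^\alpha$. Summing over the annuli and over $i$ proves \eqref{E.L1}.\medskip

\noindent\emph{Summation.} Put $x_j=2^{jp}\sigma(O_j)$, so that $\sum x_j\lesssim\|\DD f\|_p^p$. Use \eqref{E.L1} for $j>l$ and \eqref{E.Lq} for $j\le l$:
\[
 2^{lp}\sigma\{Tf>2^l\}\lesssim\sum_{j>l}2^{(l-j)(p-1)}x_j+\Big(\sum_{j\le l}2^{(j-l)(1-p/q)}x_j^{1/q}\Big)^q .
\]
Sum over $l$ and apply Young's inequality. This gives $\|Tf\|_p\lesssim\|\DD f\|_p$ and completes the proof of Theorem \ref{T.dual}.\qed

\section{Duality fails without the Carleson condition}\label{S.counter}

\begin{proof}[Proof of Theorem \ref{T.counter}]
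Let $\chi$ be smooth, with $\chi(s)=s$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Let $c_k=\eta k^{-1/2}$ for $k\ge1$, with $\eta$ small. Put
\[
 u=x_1+\sum_kc_k2^{-k}\chi(2^kx_n)\sin(2^kx_1),\qquad
 a=\frac{1+\sum_kc_k\chi''(2^kx_n)\cos(2^kx_1)}{1+\sum_kc_k\chi(2^kx_n)\cos(2^kx_1)},
\]
and $A=\operatorname{diag}(a,1,\dots,1)$. Both sums in $a$ vanish for $x_n\ge1$, and are $O(\eta(\log(2/x_n))^{-1/2})$ for $x_n<1$. The denominator of $a$ is $\pd_1u$. Hence $\pd_1(a\pd_1u)+\pd_n^2u=0$, that is, $\LL u=0$.\medskip

\noindent\emph{The Dirichlet problem.} Let $B=B(z_0,r)$. The bounded function $\psi(x_n)$ with $\psi(0)=0$ and $\psi'=(4r-x_n)_+$ satisfies $-\LL\psi\ge\one_{4B}$. So $w_{4B}\lesssim x_n/r$. By Lemma \ref{L.green}(d), every $v\in\mathcal Z(z_0,4r)$ satisfies
\begin{equation}\label{E.linear}
 |v|\lesssim\frac{x_n}r\sup_{4B}|v|\qquad\text{on }3B.
\end{equation}
Thus $\Loc_p$ holds for every $p$, and so does $(D_{\LL^*})_{p'}$.\medskip

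\noindent\emph{The Regularity problem.} Let $f\in C_c^\infty(\Sigma)$ equal $x_1$ on $\Delta(0,4)$. Then $\DD f\in L^q$ for every $q>1$, and $u-u_f\in\mathcal Z(0,4)$. By \eqref{E.linear} and Caccioppoli's inequality, $\nabla(u-u_f)$ has bounded $L^2$ averages on the small Whitney balls above $\Delta(0,1)$.

On the Whitney ball at height $2^{-m}$ above a boundary point with first coordinate $y$,
\[
 \pd_nu=\sum_{k\le m}c_k\sin(2^ky)+O(1).
\]
Since $\sum c_k^2=\infty$, these lacunary partial sums are unbounded for almost every $y$ \cite[Chapter V]{Zy}. Therefore $\Nt(\nabla u_f)=\infty$ almost everywhere on $\Delta(0,1)$.
\end{proof}

\end{document}
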